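# A geometric proof of the stable Gromov-Lawson conjecture for finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberg and Stolz showed that a closed spin manifold with finite fundamental group $\pi$ acquires positive scalar curvature after multiplication by enough Bott manifolds exactly when its Dirac index in $KO_n(\mathbb R\pi)$ is zero. We give a proof that involves no calculation of $KO_*(B\pi)$, no completion theorem, and no reduction to $p$-groups or cyclic groups. The idea is to let $\pi$ permute the Bott factors. This turns the vanishing of the index into an equivariant null bordism whose fixed sets have large codimension. The boundary of a thin tube around these fixed sets has positive scalar curvature by the Gauss equation.

**Contents**

Introduction
1. Two constructions of positive scalar curvature metrics
2. Equivariant transversality
3. The index obstruction
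4. The stable conjecture for finite groups

## Introduction

Let $M$ be a closed connected spin manifold of dimension $n$ with finite fundamental group $\pi$ (other manifolds below are smooth and compact, but may be disconnected, be empty, or have boundary). Fix a *Bott manifold* $B$, that is, a closed simply connected spin $8$-manifold with $\hat A(B)=1$. We say that $M$ *stably* has positive scalar curvature if some $M\times B^k$ has it.

*Question.* If the Dirac index of $M$ vanishes, where does a positive scalar curvature metric on $M\times B^k$ come from?

Rosenberg and Stolz [RS] proved that such a metric exists by calculating $KO_*(B\pi)$ and the kernel of the assembly map. We reprove their result (Theorem 4.1) by one construction that applies to all finite groups alike. Like them, we take as known the surgery theorem, the simply connected case, and the description of $KO$-homology by spin bordism. None of these concerns the assembly map or the finiteness of $\pi$. Beyond them we use the index theorem, Sard's theorem and the Gauss equation.

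## 1. Two constructions of positive scalar curvature metrics

A closed spin manifold $N$ has a fundamental class $[N]\in KO_*(N)$, whose image in $KO_*(pt)$ is written $\alpha(N)$. The class $\alpha(B)$ is the periodicity element, and we use it to identify degrees that differ by $8$.

Let $\operatorname{Pos}_n(B\pi)\subseteq KO_n(B\pi)$ consist of the classes $f_*[N]$, where $N$ is a closed spin manifold of positive scalar curvature, $\dim N\equiv n \pmod 8$, and $f\colon N\to B\pi$ is any map. The product of such an $N$ with any closed manifold has positive scalar curvature, as one sees by shrinking $N$. So dimensions can be matched by multiplying with copies of $B$, and $\operatorname{Pos}_n(B\pi)$ is a subgroup. The letter $u$ denotes the classifying map of any principal $\pi$-covering under discussion, in particular of $\widetilde M\to M$.

The first construction is the known one. It combines three published theorems.

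**1.1 Bordism Theorem (Gromov-Lawson [GL], Rosenberg [Ro1]).** *If $n\ge5$ and $[M,u]\in\Omega_n^{spin}(B\pi)$ has a representative of positive scalar curvature, then $M$ has positive scalar curvature.*

**1.2 Theorem (Stolz [St1]).** *A closed simply connected spin manifold $N$ of dimension at least $5$ with $\alpha(N)=0$ has positive scalar curvature.*

**1.3 Theorem (Hopkins-Hovey [HH]).** *For every CW complex $K$, the map $[N,f]\mapsto f_*[N]$ induces an isomorphism of $\mathbb Z$-graded groups*
$$\Omega^{spin}_*(K)\otimes_{\Omega_*^{spin}}KO_*(pt)\cong KO_*(K).$$

**1.4 Corollary (cf. [RS, 4.5]).** *If $u_*[M]\in\operatorname{Pos}_n(B\pi)$, then $M$ stably has positive scalar curvature.*

*Proof.* Let $I\subset\Omega_*^{spin}$ be the kernel of $\alpha$. The map $\Omega^{spin}_*[B^{-1}]\to KO_*(pt)$ is onto. So by 1.3, $KO_*(B\pi)$ is obtained from $\Omega_*^{spin}(B\pi)$ by inverting $B$ and dividing by $I$. The hypothesis therefore gives a relation
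$$[M\times B^k,u]=[N,f]+\sum_i[C_i]\times[N_i,f_i],$$
where $N$ has positive scalar curvature and $[C_i]\in I$. After multiplying once more by $B$ we have $\dim C_i\ge 8$ and $\dim(M\times B^k)\geq 8$, and surgery makes the $C_i$ simply connected. By 1.2, every term on the right then has positive scalar curvature. Now apply 1.1 to $M\times B^k$. ∎

The second construction supplies elements of $\operatorname{Pos}_*(B\pi)$. Cutting the fixed sets out of a null bordism is a device of Conner and Floyd [CF1]. Carr [Ca] showed that boundaries of regular neighbourhoods of complexes of codimension at least $3$ have positive scalar curvature. See also [BB] for equivariant surgery and [Gr, §5] for thin mean convex neighbourhoods. We will have codimension to spare, and then an explicit hypersurface works, however the fixed sets intersect.

**1.5 Tube Theorem.** *Let $\pi$ act on a manifold $X$, freely on $\partial X$. Suppose that for each $g\ne1$ all components of the fixed set $X^g$ have codimension at least $6$. Then there is an invariant codimension zero submanifold $X_0\subseteq X$, on which $\pi$ acts freely, such that $\partial X_0=\partial X\sqcup Y$ and $Y$ has an invariant metric of positive scalar curvature.*

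*Proof.* Choose an invariant metric on $X$. Let $\Sigma_1,\dots,\Sigma_m$ be the distinct submanifolds occurring as components of the sets $X^g$, $g\neq1$. They are closed, lie in the interior, and are permuted by $\pi$. If there are none, take $X_0=X$.

Let $c_i\ge6$ be the codimension of $\Sigma_i$, let $r_i$ be the distance to $\Sigma_i$, and put $r=\min_i r_i$. Take $\delta>0$ so small that each $\{r_i<3\delta\}$ is a tubular neighbourhood missing $\partial X$. Choose a smooth function $\lambda$ on $(0,\infty)$ which equals $\log$ on $(0,\delta]$ and vanishes on $[2\delta,\infty)$. Set
$$\varphi=\sum_i\lambda(r_i).$$
This is a smooth invariant function on the free part of $X$. It vanishes near $\partial X$, and it tends to $-\infty$ exactly when $r\to0$. For a regular value $-t\ll0$ put
$$X_0=\{\varphi\ge -t\},\qquad Y=\{\varphi=-t\}.$$
We show that the induced metric on $Y$ has positive scalar curvature when $t$ is large. The constants below do not depend on $t$.

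Near $\Sigma_i$ we have $\operatorname{Hess}(r_i^2/2)=\Pi_i+O(r_i)$. Here $\Pi_i$ is the orthogonal projection onto the radially parallel translate of the normal space of $\Sigma_i$, a subspace containing $\nabla r_i$. Thus for $r_i<\delta$,
$$\operatorname{Hess}\lambda(r_i)=r_i^{-2}A_i+O(r_i^{-1}),\qquad A_i=\Pi_i-2\,dr_i\otimes dr_i .$$
For $r_i\ge\delta$ the Hessian of $\lambda(r_i)$ is bounded.

For a symmetric form $A$ put $Q(A)=\operatorname{tr}A-|A|$, using the Hilbert-Schmidt norm. Then $Q(A+A')\ge Q(A)+Q(A')$. The nonzero eigenvalues of $A_i$ are $-1$, once, and $+1$, with multiplicity $c_i-1$. So the restriction of $A_i$ to any hyperplane has trace at least $c_i-3$ and norm at most $\sqrt{c_i}$. Hence $Q(A_i|_{TY})\ge3-\sqrt6>\frac12$. Summing over $i$, we get for small $r$
$$Q(\operatorname{Hess}\varphi|_{TY})\ \ge\ \tfrac12r^{-2}-O(r^{-1})\ \ge\ \tfrac14r^{-2}.$$
Also $|d\varphi|\le C/r$. The second fundamental form $h=\operatorname{Hess}\varphi|_{TY}/|d\varphi|$ therefore satisfies $Q(h)\ge 1/(4Cr)$, and so
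$$(\operatorname{tr}h)^2-|h|^2=Q(h)\,\bigl(Q(h)+2|h|\bigr)\ge(4Cr)^{-2}.$$
With $\nu$ the unit normal of $Y$, the Gauss equation gives
$$s_Y=s_X-2\operatorname{Ric}_X(\nu,\nu)+(\operatorname{tr}h)^2-|h|^2\ \ge\ (4Cr)^{-2}-C'.$$
As $t\to\infty$, the function $r$ tends to $0$ uniformly on $Y$. Thus $s_Y>0$ for large $t$. ∎

A *spin $\pi$-manifold*, or *spin $\pi$-bundle*, is one whose $\pi$-action has been lifted to an action on the spin structure. If $X$ in 1.5 is a spin $\pi$-manifold, then $X_0/\pi$ is a spin bordism over $B\pi$ between $\partial X/\pi$ and $Y/\pi$. Consequently
$$u_*[\partial X/\pi]\in\operatorname{Pos}_*(B\pi).\tag{1.6}$$

## 2. Equivariant transversality

We will obtain $X$ as the zero set of an equivariant section of a vector bundle. In general such a section cannot be made transverse to zero (see Wasserman [Wa] for the classical theory). The reason is that an equivariant perturbation can move its value at a point only in the directions fixed by the isotropy group. Permuted Bott factors provide the missing directions, and they also provide the codimension needed in 1.5.

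Connected sum with $\mathbb{HP}^2$ or with $S^3\times S^5$ changes the Euler characteristic of an $8$-manifold by $+1$ or $-2$, and does not change $\hat A$. So there is a closed connected spin $8$-manifold $B_0$ with $\hat A(B_0)=1$ and Euler characteristic zero. Fix a nowhere vanishing vector field $v$ on $B_0$, and let
$$Z=\prod_{g\in\pi}B_0,$$
with $\pi$ permuting the factors. The permutation representation $\mathbb R^8\otimes\mathbb R\pi$ is quaternionic, so it lifts to $Spin(8|\pi|)$. This lift makes $Z$, with its product spin structure, a spin $\pi$-manifold.

**2.1 Lemma.** *Let $F$ be a real $\pi$-vector bundle over a $\pi$-manifold $P$. For all large $j$, the pullback of $F$ to $P\times Z^j$ has an equivariant section which is transverse to zero, also on the boundary, and whose zero set $X$ satisfies $\operatorname{codim}_X X^g\ge6$ for all $g\ne1$.*

*Proof.* Put $S=\pi\times\{1,\dots,j\}$ and $U=\mathbb R^S$, so that $Z^j=B_0^S$. For large $j$ there are sections $s_1,\dots,s_j$ spanning $F$. Sending the basis vector $(g,i)$ to the section $g\cdot s_i$ defines an equivariant bundle surjection $q\colon P\times U\to F$.

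We first construct an equivariant map $\psi\colon Z^j\to U$ such that
$$\operatorname{im}d\psi_y+U^{\pi_y}=U\quad\text{for all }y\in Z^j,\tag{2.2}$$
where $\pi_y$ is the isotropy group of $y$. Using flow boxes, we see that any finite subset of $B_0$ has an open neighbourhood $O$ on which $df(v)=1$ for some smooth $f\colon B_0\to\mathbb R$. Choose finitely many such pairs $(O_i,f_i)$ so that the invariant open sets $O_i^S$ cover $B_0^S$, and choose a subordinate invariant partition of unity $\rho_i$. Define
$$\psi=\sum_i\rho_i\,f_i^S,\qquad f_i^S(y)=\bigl(f_i(y_a)\bigr)_{a\in S}.$$
For $w\in U$ let $\hat w=(w_a\,v(y_a))_{a\in S}\in T_yZ^j$. Then
$$d\psi_y(\hat w)=w+\sum_i d\rho_i(\hat w)\,f_i^S(y).$$
Each $f_i^S$ is equivariant, so the last sum is fixed by $\pi_y$. This proves (2.2).

Now consider the equivariant section $\sigma(x,y)=q_x\psi(y)$. Let $H$ be the isotropy group of a point $(x,y)$. By (2.2), the image of the derivative $\partial_y\sigma$ and the subspace $F_x^H$ together span $F_x$. Every vector of $F_x^H$ is the value at $(x,y)$ of an equivariant section, obtained by averaging a section supported near that point. By compactness, there are finitely many equivariant sections $\gamma_k$ whose values, together with the image of $\partial_y\sigma$, span the fibre at every point.

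Put $\sigma_t=\sigma+\sum_k t_k\gamma_k$. For small $t$, its derivative in the variables $(y,t)$ is everywhere surjective. By Sard's theorem there is a $t$ for which both $\sigma_t$ and its restriction to the boundary are transverse to zero. Let $X$ be the zero set of this $\sigma_t$.

Finally, suppose that $g\ne1$ fixes $(x,y)\in X$. As representations of $\langle g\rangle$,
$$T_{(x,y)}X\oplus F_x\cong T_xP\oplus T_yZ^j.$$
The fixed set of $g$ in $Z^j$ is $B_0^{S/\langle g\rangle}$, which has codimension at least $4|S|$. Since $\dim F_x\le|S|$, the codimension of $X^g$ in $X$ is at least $3|S|\ge6$. ∎

A spin bundle $F$ has a $KO$-theory Euler class $e(F)$, the restriction of its Thom class to the zero section. Over a closed spin manifold $N$, the zero set of a transverse section represents $e(F)\cap[N]$. On a free $\pi$-space we identify equivariant bundles and classes with those on the quotient. Overall signs will not matter, since $\operatorname{Pos}_*(B\pi)$ is a group.

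**2.3 Proposition.** *Let $P$ be a spin $\pi$-manifold with free action on $\partial P$, and let $F$ be a spin $\pi$-bundle over $P$. Then*
$$u_*\bigl(e(F)\cap[\partial P/\pi]\bigr)\in\operatorname{Pos}_*(B\pi).$$

*Proof.* Write $N=\partial P/\pi$. Let $z\in KO^0(N)$ be the push-forward of $1$ along the bundle $(\partial P\times Z)/\pi\to N$, whose fibre is $Z$. The push-forward of $1$ along the $j$-fold fibre product $(\partial P\times Z^j)/\pi\to N$ is then $z^j$.

For all $j$ beyond some $j_0$, Lemma 2.1 gives a zero set $X\subseteq P\times Z^j$. It is a spin $\pi$-manifold, because its normal bundle is $F$, and it satisfies the hypotheses of the Tube Theorem. The fundamental class of $\partial X/\pi$ maps to $z^je(F)\cap[N]$ in $KO_*(N)$. So by (1.6),
$$u_*\bigl(z^je(F)\cap[N]\bigr)\in\operatorname{Pos}_*(B\pi)\quad\text{for all }j\ge j_0.$$
At each point of $N$ the class $z$ restricts to $\hat A(Z)=1$. Hence $1-z^{j_0}$ is nilpotent, $N$ being a finite complex. Expanding $(1-z^{j_0})^m=0$ expresses $1$ as an integer combination of powers $z^j$ with $j\ge j_0$, and the proposition follows. ∎

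## 3. The index obstruction

Let $\alpha(M,u)\in KO_n(C^*(\pi))$ be the index of the Clifford linear Dirac operator of $M$ with coefficients in $\widetilde M\times_\pi C^*(\pi)$. Under periodicity it is unchanged when $M$ is multiplied by $B$.

**3.1 Theorem (Rosenberg [Ro2]).** *If $M$ has positive scalar curvature, then $\alpha(M,u)=0$.*

As $\pi$ is finite, $C^*(\pi)=\mathbb R\pi$, and spinors on $M$ with these coefficients are simply spinors on $\widetilde M$. Thus $\alpha(M,u)$ is the equivariant Dirac index of $\widetilde M$ in $KO_n(\mathbb R\pi)\cong KO_\pi^{-n}(pt)$.

We recall the topological description of this index. Embed $\widetilde M$ equivariantly in a spin representation $V$, with codimension $d$. Such a $V$ exists, since any real representation becomes spin when tensored with $\mathbb H$. Let $D\subset V$ be a closed invariant tubular neighbourhood of $\widetilde M$, and put
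$$S^V=V\cup\{\infty\},\qquad W=S^V\setminus\operatorname{int}D.$$
The normal bundle of $\widetilde M$ is a spin $\pi$-bundle, so it has a Thom class
$$\tau\in KO^d_\pi(D,\partial D)\cong KO_\pi^d(S^V,W).$$

**3.2 Index Theorem (Atiyah-Singer [ASi]; for the real equivariant setting see also [At], [Ka]).** *The image of $\tau$ in $KO^d_\pi(S^V,\infty)$ corresponds to $\alpha(M,u)$ under the Thom isomorphism $KO^d_\pi(S^V,\infty)\cong KO_\pi^{-n}(pt)$.*

If the index vanishes, $\tau$ is therefore the coboundary of a class on $W$. To apply 2.3 we must trade that class for an Euler class. The next lemma is a form of Conner and Floyd's observation [CF2] that a quaternionic bundle is stably recovered from its first $KO$-Pontrjagin class.

Recall that $KO^4$, equivariant or not, is the Grothendieck group of quaternionic bundles. Given quaternionic bundles $E,E'$ of the same rank $m\geq1$, let $p$ be the projection of the bundle $\mathbb{HP}(E)$ of quaternionic lines in $E$. Let $L\subseteq p^*E$ be the tautological line, and put
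$$F=\operatorname{Hom}_{\mathbb H}(L,p^*E').$$
The tangent bundle along the fibres of $p$ is $\operatorname{Hom}_{\mathbb H}(L,L^\perp)$. The structure groups of these two bundles, $Sp(1)\times Sp(m)$ and $Sp(1)\times Sp(m-1)$, are connected and simply connected. So both bundles have natural spin structures, which are equivariant if $E$ and $E'$ are.

To fix orientations, let $L,L'$ be quaternionic lines. Then $\operatorname{Hom}_{\mathbb H}(L,L')$ is the standard representation of $Sp(1)\times Sp(1)=Spin(4)$, and the half-spin representations are $L$ and $L'$. We orient it so that its Euler class is $L'-L$, and we orient direct sums accordingly.

**3.3 Lemma.** *In $KO^4$ of the base, $p_!\,e(F)=[E']-[E]$.*

*Proof.* By the associated bundle construction, it suffices to treat the case where the base is a point and $E,E'$ are the standard representations of the two factors of $G=Sp(m)\times Sp(m)$. An element of $KO^4_G(pt)$ is determined by its complex character.

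At a generic element of the maximal torus, let $x_1,\dots,x_m$ and $y_1,\dots,y_m$ be the characters of the coordinate lines of $E$ and $E'$. The fixed points in $\mathbb{HP}(E)$ are the coordinate lines. By the fixed point formula [ASe], the character of $p_!e(F)$ is the sum over these points of the Euler class of $F$ divided by that of the tangent space. This sum is $\sum_ia_i$, where
$$a_i=\frac{\prod_k(y_k-x_i)}{\prod_{k\ne i}(x_k-x_i)} .$$
The $a_i$ are the coefficients in the partial fraction expansion
$$\prod_k\frac{y_k-T}{x_k-T}=1+\sum_i\frac{a_i}{x_i-T}.$$
Comparing coefficients of $1/T$ at infinity gives $\sum a_i=\sum y_k-\sum x_k$. ∎

**3.4 Proposition.** *If $\alpha(M,u)=0$, there are a spin $\pi$-manifold $P$ with free action on $\partial P$ and a spin $\pi$-bundle $F$ over $P$ such that*
$$u_*[M]=\pm\,u_*\bigl(e(F)\cap[\partial P/\pi]\bigr).$$

*Proof.* Add trivial summands to $V$ to arrange $d\equiv5\pmod 8$. By 3.2 and the exact sequence
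$$KO_\pi^{d-1}(W,\infty)\xrightarrow{\ \delta\ }KO^d_\pi(S^V,W)\longrightarrow KO^d_\pi(S^V,\infty),$$
we have $\tau=\delta\xi$ for some $\xi$. Since $d-1\equiv4\pmod 8$, we can write $\xi=[E']-[E]$ with quaternionic $\pi$-bundles over $W$. They have the same rank, because $W$ is connected and $\xi$ vanishes at $\infty$. We may take this rank to be positive.

Let $P=\mathbb{HP}(E)$, and let $F$ be as in 3.3. Then $P$ is a spin $\pi$-manifold. Its boundary lies over $\partial W=\partial D$, where the action is free. By 3.3, the class $e(F)\cap[\partial P/\pi]$ maps to $\pm\,\xi\cap[\partial D/\pi]$ in $KO_n(\partial D/\pi)$. The image of the latter in $KO_n(D/\pi)\cong KO_n(M)$ is
$$\pm\,\delta\xi\cap[D/\pi,\partial D/\pi]=\pm\,\tau\cap[D/\pi,\partial D/\pi]=\pm[M].$$
All the maps involved come from equivariant maps of free $\pi$-spaces, so they commute up to homotopy with the maps $u$. ∎

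## 4. The stable conjecture for finite groups

**4.1 Theorem (Rosenberg-Stolz [RS, 4.6]).** *Let $M$ be a closed connected spin manifold, of any dimension $n$, with finite fundamental group $\pi$. Then $M\times B^k$ has a positive scalar curvature metric for some $k$ if and only if $\alpha(M,u)=0$ in $KO_n(C^*(\pi))$.*

*Proof.* If $M\times B^k$ has such a metric, then $\alpha(M,u)=0$ by 3.1 and periodicity. Conversely, suppose $\alpha(M,u)=0$. Propositions 3.4 and 2.3 show that $u_*[M]\in\operatorname{Pos}_n(B\pi)$, and Corollary 1.4 provides the metric. ∎

The argument in [RS] also starts from Corollary 1.4, which is deduced there from a theorem of Kreck and Stolz [KrSt]. It then takes five further steps:

1. a reduction to $p$-groups;
2. a calculation of $KO_*(B\pi)$, by dualizing the Atiyah-Segal completion theorem;
3. the identification of the kernel of the assembly map with the $\mathbb Z/p^\infty$ summands;
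4. the realization of these summands for cyclic groups, separately for $p$ odd and $p=2$;
5. Artin induction.

The proof above uses none of these steps. It needs no information about the primes dividing $|\pi|$, the subgroups of $\pi$, or its irreducible representations. The curvature comes from the single hypersurface in 1.5.

The infinite groups treated in [RS, 4.4] are those for which the assembly map $KO_n(B\pi)\to KO_n(C^*(\pi))$ is injective. For them no construction is needed: the vanishing of the index forces $u_*[M]=0$, and 1.1, 1.4 and 3.1 hold for any fundamental group. Stolz [St2] later outlined a proof of the stable conjecture for groups with injective Baum-Connes map. Details of that existence argument appear in [MWXYZ, Appendix D]. The present method does not reach that generalization as it stands, since $Z$ has one factor for each element of $\pi$.
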